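\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\wt}{\widetilde}
\newcommand*{\cD}{\mathcal D}
\newcommand*{\cE}{\mathcal E}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\cK}{\mathcal K}
\newcommand*{\cS}{\mathcal S}
\newcommand*{\cV}{\mathcal V}
\newcommand*{\cX}{\mathcal X}
\newcommand*{\bbN}{\mathbb N}
\newcommand*{\bbQ}{\mathbb Q}
\newcommand*{\bbR}{\mathbb R}
\newcommand*{\bbZ}{\mathbb Z}
\newcommand*{\EE}{\mathsf E}
\newcommand*{\PP}{\mathsf P}
\newcommand*{\QQ}{\mathsf Q}
\newcommand*{\be}{\mathbf e}
\DeclareMathOperator{\diam}{diam}
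\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title[Processes embedded in fBm]{Processes that can be embedded\\ in a fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monroe proved that every real semimartingale has the law of a time-changed Brownian motion. We obtain a theorem of this kind in every dimension. All $\bbR^d$-valued semimartingales can be embedded in a $d$-dimensional fractional Brownian motion with Hurst index $H$, as semimartingales in the time-changed filtration, if and only if $H<1/(d+2)$ or $(d,H)=(1,1/2)$. Monroe's case is thus an isolated point. The positive part rests on a pathwise result: almost surely, every path of finite $p$-variation is a time change of the fractional Brownian path if and only if $H<1/(d+p)$. Consequently, a process has the law of a time change of some fractional Brownian motion if and only if it has finite $p$-variation for some $p$. We also show that for $d\ge2$ no semimartingale can play the role that Brownian motion plays on the line.
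\end{abstract}

\maketitle

%=======
\section{Introduction and Main Results}
\label{sec:i}

By a theorem of Monroe~\cite{Monroe}, the finite time changes of a one-dimensional Brownian motion are, up to equality in law, exactly the real semimartingales. Gushchin and Urusov~\cite{GU} identified the corresponding class for a geometric Brownian motion, where it consists of the nonnegative supermartingales with initial mean at most one. For $d\ge2$, Brownian motion in $\bbR^d$ does not even hit a given point, and we will see that no other semimartingale can replace it in Monroe's theorem. Our main result is that a sufficiently rough fractional Brownian motion (fBm) can, and we determine exactly how rough it has to be.

We say that an $\bbR^d$-valued semimartingale $X$ \emph{embeds in fBm of index $H$} if there are a filtered probability space $(\Omega,\cF,(\cF_t),\PP)$, a $d$-dimensional $(\cF_t)$-fBm $B$ with Hurst index $H$ and a finite $(\cF_t)$-time change $(T_s)$ such that $(B_{T_s})$ is an $(\cF_{T_s})$-semimartingale with the law of $X$. For $H=1/2$ the semimartingale property of $(B_{T_s})$ is automatic, so this is Monroe's notion.

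\begin{theorem}
\label{th:main}
Let $d\in\bbN$ and $H\in(0,1)$. Every $\bbR^d$-valued semimartingale embeds in fBm of index $H$ if and only if
$$
H<\frac1{d+2}\qquad\text{or}\qquad(d,H)=\Big(1,\frac12\Big).
$$
More precisely:

(i) If $H<1/(d+2)$, then every semimartingale embeds, and every martingale embeds as an $(\cF_{T_s})$-martingale.

(ii) If $H\ge1/(d+2)$ and $H\ne1/2$, then $d$-dimensional Brownian motion does not embed.
\end{theorem}

For $H=1/2$ and $d=1$ the assertion is Monroe's theorem. For $H=1/2$ and $d\ge2$ a nonzero constant does not embed, because points are polar. So only (i) and~(ii) need a proof.

Our conventions are as follows. Processes are c\`adl\`ag, and filtrations satisfy the usual conditions. A finite time change is a nondecreasing right-continuous family $(T_s)_{s\ge0}$ of finite stopping times. A $d$-dimensional fBm $B$ starts from zero and has independent centred Gaussian coordinates with $\EE(B^j_t-B^j_u)^2=|t-u|^{2H}$. It has a Volterra representation $B_t=\int_0^tK_H(t,u)\,dW_u$, where $W$ is a Brownian motion with the same natural filtration as $B$, see \cite[Section~5.1.3]{Nualart}. As in~\cite{NO}, $B$ is an \emph{$(\cF_t)$-fBm} if $W$ is an $(\cF_t)$-Brownian motion.

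Part~(i) comes from a statement about individual paths. For $p\ge1$, let $\cV_p$ be the set of c\`adl\`ag functions $f\colon\bbR_+\to\bbR^d$ such that
$$
\|f\|_{p,[0,s]}:=\sup_{0\le s_0<\dots<s_k\le s}\Big(\sum_{i=1}^k|f(s_i)-f(s_{i-1})|^p\Big)^{1/p}<\infty\quad\text{for all }s.
$$
We say that a path $b$ \emph{contains} a path $f$ if $f=b\circ T$ for some nondecreasing right-continuous $T\colon\bbR_+\to\bbR_+$.

\begin{theorem}
\label{th:path}
Let $B$ be a $d$-dimensional fBm of index $H$, and let $p\in[1,\infty)$.

(i) If $H<1/(d+p)$, then with probability one the path of $B$ contains all elements of $\cV_p$ simultaneously.

(ii) If $H\ge1/(d+p)$, then with probability one some element of $\cV_p$ is not contained in the path of $B$. For $H>1/(d+p)$ this element can be chosen nonrandom.
\end{theorem}

If the index is allowed to vary, we get a complete description of the embeddable processes.

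\begin{corollary}
\label{cor:all}
An $\bbR^d$-valued process has the law of a finite time change of some fBm if and only if there is $p\in[1,\infty)$ such that its paths belong to $\cV_p$ a.s. In that case one can take any $H<1/(d+p)$ and use stopping times of the natural filtration of the fBm.
\end{corollary}

The theory of Skorokhod embedding, surveyed in~\cite{Obloj}, deals mainly with reference processes that are Markov or semimartingales. For Markov processes the basic result is Rost's description of the stopping distributions~\cite{Rost}. The role of extra randomness in Monroe's theorem was recently studied by Vidmar and Warren~\cite{VW}. For fBm, Jarrow and Tan~\cite{JT} show that a gamma time change produces a semimartingale. We know of no earlier result on embedding a general process in an fBm.

The proof of the positive results, in Section~\ref{sec:p}, rests on the following idea. To embed a $1/p$-H\"older curve $g$, we move a marker along $g$, and let it advance only when $B$ is at the marker. Its clock $s(t)$ should solve
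\begin{equation}
\label{eq:idea}
ds(t)=c\,\delta_0\big(B_t-g(s(t))\big)\,dt .
\end{equation}
In time $h$ a local time of $B$ grows by about $h^{1-dH}$, so the marker moves by about $h^{(1-dH)/p}$. This is negligible compared with the displacement $h^H$ of $B$ exactly when $H<1/(d+p)$. For linear $g$, \eqref{eq:idea} is the equation of skew fBm. It goes back to~\cite{HS} for Brownian motion, and weak solutions for $H<1/(d+1)$ were constructed by Butkovsky, L\^e and Mytnik~\cite{BLM}; see also~\cite{ART}. We need rough $g$, and all such $g$ at once. Therefore we argue path by path, in the spirit of Catellier and Gubinelli~\cite{CG}. In Section~\ref{par:lt} we construct the local time of $B$ on all sufficiently regular curves. For one-dimensional Brownian motion this is the problem of Bass and Burdzy~\cite{BB1,BB2}, and the idea of counting the intervals on which the path is close to the curve is theirs. In Section~\ref{par:fs} we solve~\eqref{eq:idea} and embed finite sequences with a uniform bound on the time needed. In Section~\ref{par:ct} we pass to continuous time and construct the filtration.

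Section~\ref{sec:n} shows that the thresholds are sharp, including the critical values. The exponent $d+2$ has a discrete counterpart: Florescu, Peres and R\'acz~\cite{FPR}, extending the solution of the maximum overhang problem~\cite{PPTWZ}, proved that order $n^{d+2}$ local splitting moves are needed to spread a fixed fraction of a point mass in $\bbZ^d$ to distance $n$. The use of an energy in Proposition~\ref{pr:energy} is modelled on these papers. Section~\ref{sec:o} treats reference processes other than fBm.

Let us finally say what is not decided here. One may weaken the notion of embedding and ask only that $(B_{T_s})$ have the law of $X$. In this sense all semimartingales embed if $H<1/(d+2)$, and not all of them do if $H>1/(d+1)$, by Theorem~\ref{th:path}~(ii) with $p=1$. Apart from Monroe's case, we do not settle this weaker question for the intermediate values of $H$.

%=======
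\section{Construction of the Embeddings}
\label{sec:p}

Throughout this section $p\ge1$ and $H<1/(d+p)$. We put $\alpha=1-dH$, so that $pH<\alpha<1$.

\subsection{Local Time on H\"older Curves}
\label{par:lt}

We use the following classical facts, see \cite{Pitt,GH,Xiao}. Since $dH<1$, the process $B$ has a jointly continuous local time. We write $L(J,x)$ for the density at $x$ of the occupation measure of $B$ on the interval $J$. There is $\theta_0\in(0,1)$ such that, for every even $k$ and all $x,y\in\bbR^d$,
\begin{equation}
\label{eq:mom}
\EE L([0,1],x)^k\le C_k,\qquad
\EE|L([0,1],x)-L([0,1],y)|^k\le C_k|x-y|^{k\theta_0}.
\end{equation}
By continuity, $L(J,x)=0$ whenever $J$ is compact and $x\notin B(J)$.

Fix $\theta\in(0,\theta_0)$. Let $\cD_n$ be the family of closed dyadic subintervals of $[0,1]$ of length $2^{-n}$, and let $a_J$ denote the left endpoint of $J$.

\begin{lemma}
\label{lem:lt}
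Almost surely, $L([0,1],0)>0$, and for every $\eps>0$ there is $C<\infty$ such that, for all $n\ge0$, $J\in\cD_n$ and $x,y\in\bbR^d$,
\begin{align}
\diam B(J)&\le C2^{-n(H-\eps)},\label{eq:L1}\\
L(J,x)&\le C2^{-n(\alpha-\eps)},\label{eq:L2}\\
|L(J,x)-L(J,y)|&\le C2^{-n(\alpha-\theta H-\eps)}|x-y|^\theta.\label{eq:L3}
\end{align}
\end{lemma}

\begin{proof}
Let $Z$ be the sum of the supremum norm and the $\theta$-H\"older seminorm of $L([0,1],\cdot)$ on $\bbR^d$. For $z\in\bbZ^d$, let $Z_z$ be the same quantity on the cube $z+[-2,2]^d$. Then $Z\le3\sup_zZ_z$. By~\eqref{eq:mom} and Kolmogorov's criterion, each moment of $Z_z$ is bounded uniformly in $z$. Moreover, $Z_z=0$ unless $B([0,1])$ meets the cube, and the probability of this has Gaussian decay in $|z|$. By the Cauchy--Schwarz inequality, $\sum_z\EE Z_z^k<\infty$ for all $k$. Hence $Z$ has moments of all orders, as does $\diam B([0,1])$.

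If $J$ has length $h$, then $h^{-H}(B_{a_J+ht}-B_{a_J})$, $t\ge0$, is again an fBm. Therefore the diameter of $B(J)$, the supremum of $L(J,\cdot)$ and its H\"older seminorm, divided respectively by $h^H$, $h^\alpha$ and $h^{\alpha-\theta H}$, have laws that do not depend on $J$. Markov's inequality and the Borel--Cantelli lemma give \eqref{eq:L1}--\eqref{eq:L3}.

By scaling, $\PP(L([0,t],0)>0)$ does not depend on $t>0$. It is positive, since $\EE L([0,1],0)=\int_0^1(2\pi t^{2H})^{-d/2}dt$. Letting $t\downarrow0$ and applying Blumenthal's zero-one law to $W$, we see that it equals one.
\end{proof}

The next statement is deterministic.

\begin{proposition}
\label{pr:curves}
Fix a path of $B$ with the properties in Lemma~\ref{lem:lt}. Let $\gamma\in(H,1)$ and $\beta\in(0,\alpha)$, and let $\cX$ be the set of all $x\colon[0,1]\to\bbR^d$ with $|x(u)-x(v)|\le|u-v|^\gamma$ for all $u,v$. There are $C_0\in(0,\infty)$ and a map $x\mapsto\Lambda^x$ from $\cX$ to $C[0,1]$, continuous for the supremum norms, such that
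\begin{enumerate}[(a)]
\item $0\le\Lambda^x(v)-\Lambda^x(u)\le C_0(v-u)^\beta$ for $u\le v$;
\item $\Lambda^x$ is constant on every closed interval on which $B-x$ has no zero;
\item $\Lambda^0(t)=L([0,t],0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\rho=H/\gamma<1$. Choose $\eta>0$ and then $\eps>0$ so small that
$$
\kappa:=\theta(\gamma-H)-\eta-\eps>0,\qquad(d+1)\eps<\eta(1-\rho),\qquad\eps<H\wedge(\alpha-\beta).
$$
Let $C$ be the constant of Lemma~\ref{lem:lt} for this $\eps$. None of the constants below depends on $x\in\cX$. For an interval $I\subset[0,1]$ set
$$
\Lambda_n^x(I)=\sum_{J\in\cD_n}L\big(I\cap J,x(a_J)\big).
$$

\emph{Step 1: counting.} Call $J\in\cD_n$ \emph{near} if
$$
|B_{a_J}-x(a_J)|\le A2^{-n(H-\eps)},\qquad\text{where }A=\frac{C+1}{1-2^{-(H-\eps)}}.
$$
On an interval of $\cD_n$ the oscillation of $B-x$ is at most $(C+1)2^{-n(H-\eps)}$. By the choice of $A$, the dyadic parent of a near interval is therefore near, and so are all its ancestors. For $I\in\cD_m$ and $n\ge m$, let $N_n(I)$ be the number of near intervals of $\cD_n$ inside $I$.

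Suppose first that $\rho n\le m\le n$. Then $x$ oscillates by at most $2^{-m\gamma}\le2^{-nH}$ on $I$. So during each of the $N_n(I)$ intervals, $B$ stays in the ball with centre $x(a_I)$ and radius $(A+C+1)2^{-n(H-\eps)}$. By~\eqref{eq:L2}, the time that $B$ spends in this ball during $I$ is at most a constant times $2^{-nd(H-\eps)}2^{-m(\alpha-\eps)}$. Hence
\begin{equation}
\label{eq:one}
N_n(I)\le C_12^{(n-m)\alpha+(d+1)\eps n},\qquad I\in\cD_m,\quad\rho n\le m\le n.
\end{equation}
Choose $n_0$ such that, for $n>n_0$, the integer $k=\lceil\rho n\rceil$ satisfies $k<n$ and $C_12^{(d+1)\eps n}\le2^{\eta(n-k)}$. We claim that
\begin{equation}
\label{eq:count}
N_n(I)\le2^{n_0}\,2^{(n-m)\alpha+\eta n},\qquad I\in\cD_m,\quad0\le m\le n.
\end{equation}
This is trivial for $n\le n_0$, and we continue by induction on $n$. Let $n>n_0$ and $k=\lceil\rho n\rceil$. If $m\ge k$, then \eqref{eq:count} follows from~\eqref{eq:one}. If $m<k$, then each near interval of $\cD_n$ lies in a near interval of $\cD_k$, to which \eqref{eq:one} applies. Thus
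$$
N_n(I)\le N_k(I)\,2^{(n-k)\alpha+\eta(n-k)},
$$
and the induction hypothesis for $k$ gives~\eqref{eq:count}.

\emph{Step 2: convergence.} Let $I\in\cD_m$ and $n\ge m$. Writing $J^+$ for the right half of $J$, we have
$$
\Lambda^x_{n+1}(I)-\Lambda^x_n(I)=\sum_{J\in\cD_n,\,J\subset I}\Big(L\big(J^+,x(a_{J^+})\big)-L\big(J^+,x(a_J)\big)\Big).
$$
A term vanishes unless $B(J)$ contains $x(a_J)$ or $x(a_{J^+})$, and in that case $J$ is near. By~\eqref{eq:L3}, each term is bounded in absolute value by a constant times $2^{-n(\alpha-\theta H-\eps)}2^{-n\gamma\theta}$. Together with~\eqref{eq:count} this yields
\begin{equation}
\label{eq:cauchy}
|\Lambda^x_{n+1}(I)-\Lambda^x_n(I)|\le C_22^{-m\alpha}2^{-\kappa n}.
\end{equation}
For $n\le m$ we have $\Lambda_n^x(I)\le C2^{-m\beta}$ by~\eqref{eq:L2}. Summing~\eqref{eq:cauchy}, we get $\Lambda^x_n(I)\le C_32^{-m\beta}$ for all $n$. The interior of an arbitrary interval is a union of dyadic intervals, at most two of each length. Hence
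\begin{equation}
\label{eq:equi}
\Lambda_n^x([u,v])\le C_0(v-u)^\beta\quad\text{for all }n\text{ and }u\le v.
\end{equation}
By~\eqref{eq:cauchy}, $\Lambda^x_n([0,t])$ converges uniformly in $x$ for each dyadic $t$. By~\eqref{eq:equi}, it converges uniformly in $(t,x)\in[0,1]\times\cX$. Call the limit $\Lambda^x(t)$.

Each map $x\mapsto\Lambda_n^x([0,\cdot])$ is continuous because $L$ is jointly continuous, so the limit map is continuous. Properties (a) and (c) are clear. If $B-x$ has no zero on a closed interval $I$, then $\Lambda^x_n(I)=0$ for large $n$, which gives~(b).
\end{proof}

\subsection{Embedding of Finite Sequences}
\label{par:fs}

The \emph{size} of a finite sequence $y=(y_0,\dots,y_k)$ in $\bbR^d$ is $|y_0|+\|y\|_p$, where $\|y\|_p$ is its $p$-variation, defined as for functions. A path $b$ \emph{visits $y$ during} an interval $I$ if $b(u_j)=y_j$ for some times $u_0\le\dots\le u_k$ in $I$. The point of the next lemma is that the time bound does not depend on $k$.

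\begin{lemma}
\label{lem:seq}
Almost surely, for every $R<\infty$ there is $t_R<\infty$ such that $B$ visits during $[1,t_R]$ every finite sequence of size at most $R$.
\end{lemma}

\begin{proof}
Fix a path as in Lemma~\ref{lem:lt}. Take $\gamma\in(H,\alpha/p)$, put $\beta=p\gamma$, and apply Proposition~\ref{pr:curves}. Choose $a\in(0,1)$ with $\ell:=L([a,1],0)>0$. By continuity and~(c), there is $\delta>0$ such that
\begin{equation}
\label{eq:low}
\Lambda^x(1)-\Lambda^x(a)\ge\ell/2\quad\text{for all }x\in\cX\text{ with }\sup|x|\le\delta.
\end{equation}

Let $g\colon\bbR_+\to\bbR^d$ satisfy
\begin{equation}
\label{eq:g}
\sup|g|\le\delta,\qquad|g(\sigma)-g(\sigma')|\le|\sigma-\sigma'|^{1/p}.
\end{equation}
Let $\cS$ be the set of nondecreasing functions $s$ on $[0,1]$ that vanish on $[0,a]$ and satisfy $|s(u)-s(v)|\le|u-v|^\beta$. This is a compact convex subset of $C[0,1]$, and $s\mapsto g\circ s$ maps it continuously into $\cX$. By Proposition~\ref{pr:curves}, the right-hand side of
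\begin{equation}
\label{eq:fix}
s(t)=C_0^{-1}\big(\Lambda^{g\circ s}(t\vee a)-\Lambda^{g\circ s}(a)\big)
\end{equation}
defines a continuous map of $\cS$ into itself. Schauder's theorem gives a solution $s\in\cS$ of~\eqref{eq:fix}. By~\eqref{eq:low}, $s(1)\ge\sigma_*:=\ell/(2C_0)$.

For $\sigma\in[0,\sigma_*)$ put $u(\sigma)=\max\{t:s(t)=\sigma\}\in[a,1)$. The function $u$ is increasing, and $s$ is not constant on any neighbourhood of $u(\sigma)$. By~(b), $B-g\circ s$ vanishes at $u(\sigma)$, that is,
\begin{equation}
\label{eq:emb}
B_{u(\sigma)}=g(\sigma),\qquad0\le\sigma<\sigma_*.
\end{equation}

Now choose $c>0$ with $c\le a\wedge\delta$ and $(3c)^p<\sigma_*$, and let $y$ have size at most $c$. Put $\sigma_j=3^p\|(y_0,\dots,y_j)\|_p^p$. Then $0=\sigma_0\le\dots\le\sigma_k<\sigma_*$ and $|y_i-y_j|\le\frac13|\sigma_i-\sigma_j|^{1/p}$. Define $g(\sigma_j)=y_j$, interpolate linearly, and keep $g$ constant after $\sigma_k$. As $p\ge1$, the $1/p$-H\"older constant of $g$ on each linear piece is at most $1/3$. Any increment of $g$ is a sum of at most two increments within linear pieces and one increment between knots. So \eqref{eq:g} holds, and by~\eqref{eq:emb} $B$ visits $y$ during $[c,1]$.

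Let $E_c$ be the set of continuous paths on $[0,1]$ that visit during $[c,1]$ all sequences of size at most $c$. It is closed for the supremum norm and grows as $c$ decreases. We have shown that $\PP(B\in E_c)\to1$ as $c\downarrow0$. Given $R$ and $c$, choose $\lambda$ with $c\lambda\ge1$ and $c\lambda^H\ge R$. If the fBm $(\lambda^{-H}B_{\lambda t})_{t\in[0,1]}$ belongs to $E_c$, then $t_R=\lambda$ works. So $t_R$ exists with probability at least $\PP(B\in E_c)$ for every $c$, hence almost surely. It remains to let $R$ run through $\bbN$.
\end{proof}

\subsection{Passage to Continuous Time}
\label{par:ct}

The fixed point in~\eqref{eq:fix} need not be adapted. We therefore keep only the bound of Lemma~\ref{lem:seq} and build the time change from first hitting times. Let $\be$ be a unit vector in $\bbR^d$.

\begin{proof}[Proof of Theorem~\ref{th:path}~(i)]
Fix a path of $B$ as in Lemma~\ref{lem:seq}, and let $f\in\cV_p$. Enumerate the nonnegative rationals as $q_1,q_2,\dots$ For each $n$, form a sequence $y^n$ by writing down the pairs
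$$
f(q_i)+2^{-i}\be,\quad f(q_i)\qquad(i\le n)
$$
in the order of increasing $q_i$. The first member of each pair will serve to make the time change strictly increasing. The earliest times after $1$ at which the entries of $y^n$ can be visited in order are
\begin{equation}
\label{eq:greedy}
u_j=\inf\{t\ge u_{j-1}:B_t=y_j^n\},\qquad u_{-1}:=1.
\end{equation}
For $i\le n$, let $\tau_n(q_i)$ be the time in~\eqref{eq:greedy} that belongs to the second member of the pair indexed by $q_i$.

Since $y^n$ is a subsequence of $y^{n+1}$, $\tau_n(q)$ is nondecreasing in $n$. The part of $y^n$ up to and including the pair indexed by $q$ has size at most $R=|f(0)|+2\|f\|_{p,[0,q]}+3$. Hence $\tau_n(q)\le t_R$. The limit $\tau(q)=\lim_n\tau_n(q)$ is thus finite, and $B_{\tau(q)}=f(q)$. If $q<q_i$, then for large $n$ we have $\tau_n(q)\le\tau_n(q_i)$, and $B$ oscillates by at least $2^{-i}$ between these two times. So $\tau(q)<\tau(q_i)$. Consequently,
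\begin{equation}
\label{eq:T}
T_s=\inf\{\tau(q):q\in\bbQ,\ q>s\},\qquad s\ge0,
\end{equation}
is finite, right-continuous and strictly increasing. As $f$ is right-continuous, $B_{T_s}=f(s)$ for all $s$.
\end{proof}

Apply this construction to the paths of a process $X$ defined on the same space as $B$. Formulas \eqref{eq:greedy} and~\eqref{eq:T} show the following.
\begin{enumerate}[(A)]
\item If $B$ is adapted to a filtration $(\cF_t)$ and the whole path of $X$ is $\cF_1$-measurable, then each $T_s$ is an $(\cF_t)$-stopping time.
\item For any $s'>s$, $T_s$ is a measurable function of $B$ and $(X_r)_{r\le s'}$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The paths of an fBm are locally H\"older of every order less than $H$. So they belong to $\cV_p$ for $p>1/H$, and so do their finite time changes. Conversely, let a law on the Skorokhod space be carried by $\cV_p$, and let $H<1/(d+p)$. As $B_1$ has no atoms, some Borel function $X$ of $B_1$ has this law; this device is attributed to Doob, see~\cite{Obloj}. By~(A), formula~\eqref{eq:T} defines a time change of the natural filtration with $B_{T_s}=X_s$.
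\end{proof}

For Theorem~\ref{th:main} we need a filtration that does not reveal the future of $X$.

\begin{proof}[Proof of Theorem~\ref{th:main}~(i)]
Choose $p>2$ with $H<1/(d+p)$. Let $X$ be a semimartingale for a filtration $(\cH_s)$. Its paths belong to $\cV_p$ a.s.\ by L\'epingle's theorem~\cite{Lepingle}. Take $B$ independent of $\cH_\infty$ and define $(T_s)$ by~\eqref{eq:T}, so that $X_s=B_{T_s}$.

Let $(\cF'_t)$ and $(\cK_s)$ be the usual augmentations of $\sigma(B_u;u\le t)\vee\cH_\infty$ and of $\cH_s\vee\sigma(B)$. By independence, $W$ is an $(\cF'_t)$-Brownian motion and $X$ is a $(\cK_s)$-semimartingale. By (A) and~(B), $(T_s)$ is an $(\cF_t')$-time change and is adapted to $(\cK_s)$. Hence $S_t=\inf\{s:T_s>t\}$, $t\ge0$, is a nondecreasing right-continuous family of $[0,\infty]$-valued $(\cK_s)$-stopping times. Put
$$
\cF_t=\cF'_t\cap\cK_{S_t}.
$$
This filtration satisfies the usual conditions and lies between the natural filtration of $B$ and $(\cF'_t)$. So $B$ is an $(\cF_t)$-fBm. The event $\{T_s\le t\}$ belongs to $\cK_s$ and is contained in $\{S_t\ge s\}$, so it belongs to $\cK_{S_t}$. Thus $(T_s)$ is an $(\cF_t)$-time change.

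We claim that $\cF_{T_s}\subset\cK_s$. Let $D\in\cF_{T_s}$ and $s'>s$. Since $T_s<T_{s'}$,
$$
D=\bigcup_{t\in\bbQ_+}\big(D\cap\{T_s\le t\}\big)\cap\{t<T_{s'}\}.
$$
Here $D\cap\{T_s\le t\}\in\cK_{S_t}$, while $\{t<T_{s'}\}$ belongs to $\cK_{s'}$ and is contained in $\{S_t\le s'\}$. So $D\in\cK_{s'}$, and the claim follows by right-continuity.

The $(\cK_s)$-semimartingale $X=(B_{T_s})$ is adapted to the smaller filtration $(\cF_{T_s})$. By Stricker's theorem~\cite{Stricker} it is a semimartingale for that filtration. If $X$ is an $(\cH_s)$-martingale, then it is a martingale for $(\cK_s)$, and hence for $(\cF_{T_s})$.
\end{proof}

%=======
\section{Sharpness of the Thresholds}
\label{sec:n}

\subsection{Thin Paths}

Call a continuous path $b\colon\bbR_+\to\bbR^d$ \emph{$q$-thin} if
$$
V_q(b,I):=\inf\sum_j\big(\diam b(I_j)\big)^q=0
$$
for every compact interval $I$, where the infimum is over finite partitions of $I$ into closed intervals $I_j$. The freedom to adapt the partition to the path is what lets us reach the critical indices.

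\begin{lemma}
\label{lem:thin}
If $q\ge1/H$, then the path of $B$ is a.s.\ $q$-thin.
\end{lemma}

\begin{proof}
Thinness persists when $q$ increases, so let $q=1/H$. Put $V(I)=V_q(B,I)$ and $c=\EE V([0,1])<\infty$. (By continuity, rational partition points suffice, so $V(I)$ is measurable.) The paths $(B_{j+t}-B_j)_{t\in[0,1]}$, $j\ge0$, form a stationary Gaussian sequence whose covariances tend to zero, hence an ergodic sequence. Therefore
$$
\frac1nV([0,n])\le\frac1n\sum_{j=1}^nV([j-1,j])\longrightarrow c\quad\text{a.s.}
$$
By scaling, the left-hand side has the law of $V([0,1])$. So $V([0,1])\le c$ a.s., and then $V([0,1])=c$ a.s. But $V([0,1])\le(\diam B([0,1]))^q$, and a centred Gaussian measure on $C([0,1],\bbR^d)$ charges every ball around zero. Thus $c=0$, and $V([0,n])=0$ a.s.\ for all $n$.
\end{proof}

For $x\in\bbR^d$ and a sequence $h=(h_k)_{k\ge1}$ of positive numbers with $\sum h_k^p<\infty$, define the \emph{zigzag}
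\begin{equation}
\label{eq:zig}
f_{x,h}(s)=x+\sum_{k\ge1}h_k\be\,1_{[1-\frac1{2k},\,1-\frac1{2k+1})}(s).
\end{equation}
Before time $1$ it takes the values $x,\ x+h_1\be,\ x,\ x+h_2\be,\dots$ in this order. It belongs to $\cV_p$, since the $p$th power of its $p$-variation is at most $2\sum h_k^p$.

\begin{proof}[Proof of Theorem~\ref{th:path}~(ii)]
The assertion about a nonrandom path is a special case of Theorem~\ref{th:other} below, with $q\in(1/H,d+p)$. For the first assertion it suffices, by Lemma~\ref{lem:thin}, to show that a $(d+p)$-thin path $b$ fails to contain some zigzag.

Partition $\bbR_+$ into consecutive compact intervals $I_1,I_2,\dots$ tending to infinity, and choose $r_j>\diam b(I_j)$, in such a way that $\sum r_j^{d+p}<\infty$. Then
$$
\int_{\bbR^d}\sum_jr_j^p\,1_{b(I_j)}(x)\,dx\le2^d\sum_jr_j^{d+p}<\infty.
$$
Fix $x$ at which the integrand is finite. Let $j_1<j_2<\dots$ be the indices $j$ with $x\in b(I_j)$, and put $h_k=r_{j_k}$. If there are only finitely many such indices, continue with $h_k=2^{-k}$.

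Suppose that $f_{x,h}=b\circ T$. Then there are times $u_1<v_1<u_2<v_2<\dots\le T(1)$ with $b(u_k)=x$ and $b(v_k)=x+h_k\be$. We show by induction that $u_k\in I_{j_l}$ for some $l\ge k$. This is clear for $k=1$. If it holds for $k$, then $v_k$ lies to the right of $I_{j_k}$, because $v_k>u_k$ and $x+h_k\be\notin b(I_{j_k})$. So does $u_{k+1}$, which proves the claim for $k+1$. It follows that $u_k\to\infty$, a contradiction.
\end{proof}

\subsection{Brownian Motion Cannot Follow a Thin Path}

\begin{proposition}
\label{pr:energy}
Let $b$ be a nonrandom $(d+2)$-thin path. Let $X$ be a $d$-dimensional $(\cK_s)$-Brownian motion, and let $(T_s)$ be a $(\cK_s)$-adapted nondecreasing right-continuous process with values in $\bbR_+$. Then
$$
\Leb\{s\ge0:X_s=b(T_s)\}=0\quad\text{a.s.}
$$
\end{proposition}

\begin{proof}
For a finite measure $\mu$ on $\bbR^d$, let $P_s\mu$ be its convolution with the heat kernel at time $s$, and put $U\mu=\int_0^\infty e^{-s}P_s\mu\,ds$. On differences of finite measures with bounded potentials $U\mu$, the form
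$$
\cE(\mu,\nu)=\int U\mu\,d\nu=\int_0^\infty e^{-s}\int P_{s/2}\mu(x)\,P_{s/2}\nu(x)\,dx\,ds
$$
is symmetric and positive semidefinite. We write $\cE(\mu)=\cE(\mu,\mu)$ and identify a function $\psi$ with the measure $\psi(x)\,dx$.

Fix $\sigma>0$, $n\in\bbN$ and a partition $0=t_0<\dots<t_k=n$. Define stopping times and subprobability measures by
$$
S_i=\inf\{s\ge\sigma:T_s\ge t_i\},\qquad\mu_i(\cdot)=\EE\big[e^{-S_i};\,S_i<\infty,\ X_{S_i}\in\cdot\,\big].
$$
Then $\sigma=S_0\le\dots\le S_k$. By the strong Markov property,
\begin{equation}
\label{eq:occ}
\EE\int_{S_i}^\infty e^{-s}\psi(X_s)\,ds=\int\psi(x)\,U\mu_i(x)\,dx
\end{equation}
for bounded Borel $\psi$. Hence $U\mu_i\le U\mu_{i-1}$ almost everywhere. The inequality then holds everywhere, since $e^{-h}P_hU\mu\uparrow U\mu$ as $h\downarrow0$. The density of $\mu_0$ is at most $c_\sigma:=(2\pi\sigma)^{-d/2}$, so all these potentials are bounded by $c_\sigma$. From $\cE(\mu_{i-1},\mu_i)\ge\cE(\mu_i)$ we obtain
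\begin{equation}
\label{eq:tele}
\sum_{i=1}^k\cE(\mu_{i-1}-\mu_i)\le\sum_{i=1}^k\big(\cE(\mu_{i-1})-\cE(\mu_i)\big)\le c_\sigma.
\end{equation}

For $\lambda>1$, put $\psi=1_{\{|x|\le1\}}-\lambda^{-d}1_{\{|x|\le\lambda\}}$. Since $\int\psi=0$, its Fourier transform satisfies $\widehat\psi(\xi)=O(|\xi|)$ at the origin. Take $r_i>\diam b([t_{i-1},t_i])$ and set $\psi_i(x)=\psi((x-b(t_i))/r_i)$. By Plancherel's theorem,
\begin{equation}
\label{eq:test}
\cE(\psi_i)=\frac1{(2\pi)^d}\int\frac{r_i^{2d}\,|\widehat\psi(r_i\xi)|^2}{1+|\xi|^2/2}\,d\xi
\le\frac{2r_i^{d+2}}{(2\pi)^d}\int\frac{|\widehat\psi(\xi)|^2}{|\xi|^2}\,d\xi=:C_\lambda r_i^{d+2},
\end{equation}
with $C_\lambda<\infty$.

If $s\ge\sigma$ and $T_s<n$, then $s\in[S_{i-1},S_i)$ for some $i$, and $T_s\in[t_{i-1},t_i)$ for this $i$. The function $\psi_i+\lambda^{-d}$ is nonnegative and equals one on $b([t_{i-1},t_i])$. Using \eqref{eq:occ}, then the Cauchy--Schwarz inequality with \eqref{eq:tele} and~\eqref{eq:test}, we get
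\begin{align*}
\EE\int_\sigma^\infty e^{-s}1_{\{X_s=b(T_s),\,T_s<n\}}\,ds
&\le\sum_{i=1}^k\EE\int_{S_{i-1}}^{S_i}e^{-s}\big(\psi_i(X_s)+\lambda^{-d}\big)\,ds\\
&\le\lambda^{-d}+\sum_{i=1}^k\cE(\psi_i,\mu_{i-1}-\mu_i)\\
&\le\lambda^{-d}+\Big(c_\sigma C_\lambda\sum_{i=1}^kr_i^{d+2}\Big)^{1/2}.
\end{align*}
By thinness, $\sum r_i^{d+2}$ can be made arbitrarily small. Letting then $\lambda\to\infty$, we see that the left-hand side vanishes. Finally let $\sigma\downarrow0$ and $n\to\infty$.
\end{proof}

\subsection{Conditioning on the Fractional Brownian Path}

To use Proposition~\ref{pr:energy} we have to condition on $B$. The next two lemmas allow this when $H<1/2$. This is the step that fails in Monroe's case.

\begin{lemma}
\label{lem:null}
Let $1\le p<1/H$. Almost surely, every nondecreasing right-continuous $T\colon\bbR_+\to\bbR_+$ with $B\circ T\in\cV_p$ has a Lebesgue null range.
\end{lemma}

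Finer results on the variation of restrictions of fBm are in~\cite{ABMP}. We give a direct proof.

\begin{proof}
Take $H'\in(H,1/p)$, put $\delta_k=2^{-k}$, and let
$$
G_k=\{t\ge0:|B_{t+\delta_k}-B_t|<\delta_k^{H'}\}.
$$
We have $\EE\Leb(G_k\cap[0,n])\le n\delta_k^{H'-H}$. So a.s.\ $\Leb(G_k\cap[0,n])\to0$ for every $n$. Fix such a path, and suppose that $R=T([0,s])$ has positive measure for some $s$. By continuity of translations in $L^1$, the sets $R_k=\{t\in R:t+\delta_k\in R\}\setminus G_k$ satisfy $\Leb(R_k)\to\Leb(R)$. Some translate of $\delta_k\bbZ$ contains at least $\Leb(R_k)/\delta_k$ points $t$ of $R_k$. The corresponding intervals $[t,t+\delta_k]$ do not overlap and have their endpoints in $R$. Hence
$$
\|B\circ T\|_{p,[0,s]}^p\ge\Leb(R_k)\,\delta_k^{pH'-1}\to\infty.\qedhere
$$
\end{proof}

\begin{lemma}
\label{lem:orth}
Let $B$ be an $(\cF_t)$-fBm, let $(T_s)$ be a finite time change whose range is a.s.\ Lebesgue null, and put $\cG_s=\cF_{T_s}$. Then every $(\cG_s)$-Brownian motion $M$ with $M_0=0$ is a Brownian motion for the usual augmentation $(\cK_s)$ of $(\cG_s\vee\sigma(B))$.
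\end{lemma}

\begin{proof}
Let $\Phi$ be $\sigma(B)$-measurable with $|\Phi|\le1$. The martingale $N_t=\EE(\Phi|\cF_t)$ is a constant plus a stochastic integral with respect to $W$. So it is continuous, and $\langle N\rangle$ is absolutely continuous. Put
$$
\wt N_s=N_{T_s}=\EE(\Phi|\cG_s),\qquad V_s=\langle N\rangle_{T_s}.
$$
As the range of $T$ is null, $V_s-V_0=\sum_{0<r\le s}\Delta V_r$.

We show that $[M^j,\wt N]=0$ for each coordinate $M^j$; compare the formula for $[\wt N]$ in \cite[Proposition~A.1]{VW}. Take $\delta>0$ and a partition $0=s_0<\dots<s_k=s$, and let $\Delta_i$ denote the increment over $[s_{i-1},s_i]$. Put
$$
\rho_i=T_{s_i}\wedge\inf\{t\ge T_{s_{i-1}}:\langle N\rangle_t-V_{s_{i-1}}>\delta\},\qquad\zeta_i=N_{\rho_i}-\wt N_{s_{i-1}}.
$$
Then $\Delta_i\wt N=\zeta_i$ unless $\Delta_iV>\delta$, which happens for at most $V_s/\delta$ indices. Also
$$
\sum_i\EE\zeta_i^2=\EE\sum_i(\Delta_iV\wedge\delta)\le\EE\sum_{0<r\le s}(\Delta V_r\wedge\delta).
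$$
Therefore
$$
\EE\Big|\sum_i\Delta_iM^j\,\Delta_i\wt N\Big|
\le\Big(s\,\EE\sum_{0<r\le s}(\Delta V_r\wedge\delta)\Big)^{1/2}+\frac2\delta\,\EE\Big[V_s\max_i|\Delta_iM^j|\Big].
$$
Since $N$ is bounded, $V_s\in L^2$, so the last term tends to zero with the mesh. The first term on the right tends to zero with $\delta$, by dominated convergence. Thus $[M^j,\wt N]=0$.

It follows that $M^j\wt N$ is a local martingale. It is a martingale because $|\wt N|\le1$. For $r<s$ and $D\in\cG_r$ we obtain
$$
\EE\big[(M_s^j-M_r^j)\Phi1_D\big]=\EE\big[(M^j_s\wt N_s-M^j_r\wt N_r)1_D\big]=0.
$$
So $M$ is a martingale for $(\cG_s\vee\sigma(B))$, hence for $(\cK_s)$. L\'evy's characterisation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}~(ii)]
Suppose that $X=(B_{T_s})$ has the law of a Brownian motion and is a semimartingale for $\cG_s=\cF_{T_s}$. If $H>1/2$, then $X\in\cV_p$ for some $p<2$, which is false for Brownian paths. So let $1/(d+2)\le H<1/2$.

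Brownian paths belong to $\cV_p$ for $p\in(2,1/H)$. By Lemma~\ref{lem:null}, the range of $T$ is null. Let $X=M+A$ be the canonical decomposition for $(\cG_s)$. The continuous local martingale $M$ has the same quadratic covariations as $X$, so it is a $(\cG_s)$-Brownian motion. By Lemma~\ref{lem:orth}, it is a $(\cK_s)$-Brownian motion.

The drift $A$ may be singular, so we replace it by a Lipschitz process that agrees with it for part of the time. For $K>0$ and a continuous nondecreasing function $a$ with $a_0=0$, put
$$
\wt a_s=\min_{r\le s}\big(a_r+K(s-r)\big).
$$
Then $\wt a$ is nondecreasing and $K$-Lipschitz, $0\le\wt a\le a$, and $\wt a$ has slope $K$ on the open set $\{\wt a<a\}$. Hence $\Leb\{s\le1:\wt a_s\ne a_s\}\le a_1/K$. Apply this to the positive and negative variations of each coordinate of $A$, take the differences, and stop at time $1$. We obtain an adapted process $\wt A$, constant after time $1$ and with $K$-Lipschitz coordinates, such that
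$$
\Leb\{s\le1:\wt A_s\ne A_s\}\le\frac1K\sum_{j=1}^d\int_0^1|dA^j_s|.
$$
Choose $K$ so large that the right-hand side is less than one with positive probability. Then $\wt X=M+\wt A$ satisfies
\begin{equation}
\label{eq:contra}
\PP\big(\Leb\{s:\wt X_s=B_{T_s}\}>0\big)>0.
\end{equation}

By Girsanov's theorem, $\wt X$ is a $(\cK_s)$-Brownian motion under a measure $\QQ$ equivalent to $\PP$. The process $T$ is $(\cK_s)$-adapted, and $B$ is $\cK_0$-measurable. Consider a regular conditional law of $(\wt X,T)$ given $B=b$ under $\QQ$. For almost every $b$, the first component is, under this law, a Brownian motion for the filtration generated by both components. By Lemma~\ref{lem:thin}, almost every $b$ is $(d+2)$-thin. Proposition~\ref{pr:energy} now gives $\Leb\{s:\wt X_s=B_{T_s}\}=0$ $\QQ$-a.s., which contradicts~\eqref{eq:contra}.
\end{proof}

%=======
\section{Embedding in Other Processes}
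\label{sec:o}

We conclude with an obstruction that uses nothing about the reference process except its variation. It shows that a version of Monroe's theorem in dimension $d\ge2$ has to leave the class of semimartingales.

\begin{theorem}
\label{th:other}
Let $p,q\ge1$ with $q<d+p$, and let $Y$ be an $\bbR^d$-valued process with paths in $\cV_q$. Then there is a nonrandom $f\in\cV_p$ that is a.s.\ not contained in the path of $Y$. In particular, if $d\ge2$ and $Y$ is a semimartingale, then some nonrandom function of finite variation is a.s.\ not a finite time change of $Y$.
\end{theorem}

\begin{proof}
Put $m_k=\lceil2^{kp}/k^2\rceil$. Let $h$ be the nonincreasing sequence in which $2^{-k}$ occurs $m_k$ times, $k\ge1$. Since $\sum m_k2^{-kp}<\infty$, the zigzags $f_{x,h}$ of~\eqref{eq:zig} belong to $\cV_p$.

Define $t^k_0=0$, $t^k_{j+1}=\inf\{t>t^k_j:|Y_t-Y_{t^k_j}|>2^{-k}/3\}$, and
$$
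N_{k,n}(x)=\#\{j:t_j^k\le n,\ |Y_{t^k_j}-x|\le2^{-k}\}.
$$
The number of $j$ with $t^k_j\le n$ is at most $1+3^q2^{kq}\|Y\|^q_{q,[0,n]}$. So, with finite random constants $C_n$,
$$
\int_{\bbR^d}\sum_k\frac{N_{k,n}(x)}{m_k}\,dx\le C_n\sum_kk^22^{k(q-d-p)}<\infty.
$$
By Fubini's theorem, there is a nonrandom $x$ such that, a.s., $N_{k,n}(x)/m_k\to0$ as $k\to\infty$ for every $n\in\bbN$.

On the other hand, suppose that $f_{x,h}=Y\circ T$ and $T(1)\le n$. Then $Y$ takes the value $x$ at $m_k$ times in $[0,n]$ that are separated by visits to $x+2^{-k}\be$. These times lie in different intervals $[t^k_j,t^k_{j+1})$, so $N_{k,n}(x)\ge m_k$ for all $k$. Hence $f=f_{x,h}$ is as required. For the last assertion take $p=1$ and $q=5/2$, and use L\'epingle's theorem.
\end{proof}

%=======
\end{document}
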